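\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bb}{\mathbb}
\newcommand{\bl}{\mathbf}
\newcommand{\frk}{\mathfrak}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\mpr}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
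 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Convexity of Bridgeland's stabilities on projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14F08}

\begin{abstract}
We prove a nested wall theorem for all smooth projective surfaces, of any
Picard number. For a complex of non-negative discriminant, the stability
conditions $\sigma_{(\beta,\omega)}$ for which it is semi-stable of phase in
$(0,1)$ form a convex set in suitable coordinates. As applications, we extend
the positivity lemma of Bayer and Macr\`i across any number of walls, and we
describe the Fourier-Mukai transforms which turn a given stable object on an
abelian surface into a stable vector bundle.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over $\bb{C}$ with Picard number $\rho$,
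and let $\bl{D}(X)$ be its bounded derived category. To a class
$\beta\in\NS(X)_{\bb R}$ and an ample class $\omega\in\Amp(X)_{\bb R}$,
Bridgeland \cite{Br2} and Arcara and Bertram \cite{AB} attached a stability
condition $\sigma_{(\beta,\omega)}$ with the stability function
$$
Z_{(\beta,\omega)}(E)=\mpr{e^{\beta+\ii\omega},v(E)},\qquad v(E):=\ch(E).
$$
For a fixed $v$, the parameter space is divided into chambers by a locally
finite set of walls.

The basic global result on these walls is Bertram's nested wall theorem. In a
half plane $\{(\beta+sH,tH)\}$, the walls are disjoint and the semicircles
among them are nested. This was proved by Maciocia \cite{Ma}, and for abelian
surfaces by Yanagida and Yoshioka \cite{YY}. It implies that an object which is
semi-stable in two nested chambers is semi-stable between them
\cite[sect.~5.2]{YY}. Yanagida and Yoshioka used this to find the Fourier-Mukai
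transforms preserving the stability of a sheaf when $\rho=1$. If $\rho\ge2$,
then walls cross each other, and two stability conditions seldom lie in a common
half plane. Moreover, the abelian category varies with $(\beta,\omega)$, so that
a subobject at one point need not be a subobject at another. The purpose of this
paper is to compare two distant stability conditions in spite of this.

The paper is organized as follows. In section \ref{sect:line}, we work with an
arbitrary triangulated category. For a stability condition $\sigma$ with
cohomology functors $H^i_\sigma$, we set
$$
h^i_\sigma(E):=\Im Z_\sigma(H^i_\sigma(E)).
$$
We show that $h^i_\sigma(E)$ is a convex function along every path on which
$\Im Z_\sigma$ moves linearly, whatever the real part does
(Theorem \ref{thm:convex}). Thus an object which leaves $\cP_\sigma(1)$ along
such a path never comes back.

Section \ref{sect:surface} contains the main result. Assume that the
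discriminant $\mpr{v^2}$ is non-negative. This holds for the class of any
$\mu$-semi-stable torsion free sheaf. We write the set of $(\beta,\omega)$ with
$\Im Z_{(\beta,\omega)}(v)>0$ as the product of a convex domain $\Omega_v$ of
dimension $\rho$ and a contractible space. We then prove that \emph{for every
object $E$ with $v(E)=v$, the locus where $E$ is semi-stable of phase in $(0,1)$
is the preimage of a convex, locally polyhedral subset of $\Omega_v$}
(Theorem \ref{thm:main}). In particular, this locus is empty or contractible,
and so is the locus where $E$ is stable. A subobject which destabilizes $E$ at
one point of a wall rules out the whole half space behind that wall.

In section \ref{sect:det}, we turn to the birational geometry of the moduli
spaces. Each $\xi\in\Omega_v$ defines a divisor class $\lambda(\xi)$, which is
nef on the moduli of $\xi$-semi-stable objects by Bayer and Macr\`i \cite{BM1}.
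We prove that on the moduli for any other $\eta\in\Omega_v$, the class
$\lambda(\xi)$ is non-negative on every curve whose general member is
$\xi$-semi-stable (Theorem \ref{thm:positive}). This is one direction, in
numerical form, of the correspondence between base loci and destabilized loci
proposed for $\bb{P}^2$ in \cite{ABCH}. We obtain it for every surface and
across any number of walls. We also show that the volumes of the birational
models produced by wall crossing satisfy a Brunn-Minkowski inequality
(Corollary \ref{cor:volume}).

In section \ref{sect:abelian}, $X$ is an abelian surface of any Picard number.
For a stable object $E$ of positive discriminant, we show that the
Fourier-Mukai transforms which fail to send $E$ to a $\mu$-stable vector bundle
are described by one convex cone and its negative (Corollary \ref{cor:FM}). This
replaces the intervals of \cite[sect.~6.4]{YY}. Section \ref{sect:example} gives
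two examples.

The results have the following limits. If $\mpr{v^2}<0$, or in higher
dimension, the analogue of $\Omega_v$ need not be convex. Theorem
\ref{thm:convex} still applies there, but we do not prove that the semi-stable
locus is connected. We also do not prove that a destabilized object lies in the
base locus of $\lambda(\xi)$.

We close with the relation to earlier work. The parameter $\xi$, in which walls
become hyperplanes, is not new. It appears in the works of Bayer and Macr\`i
\cite{BM1}, \cite{BM2}, Yoshioka \cite{Y}, Bertram and Martinez \cite{BeM} and
Liu \cite{Liu}. Li \cite{Li} showed for any triangulated category that
$\cP_\sigma(1)$ does not change while $\Im Z_\sigma$ is fixed, and deduced the
nested wall theorem from this. Corollary \ref{cor:Li} is his result, and
Proposition \ref{prop:indep} follows formally from it. The functions $h^i_\sigma$
are analogues of the Chern degree functions of Lahoz and Rojas \cite{LR}. Our
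local formula for them is modelled on King's stability \cite{K} and on the
Harder-Narasimhan polytopes of \cite{BKT}, where the abelian category is fixed.
Convexity and mass functions are used for another purpose, the contractibility
of spaces of stability conditions of K3 categories, in \cite{K3}. For K3
surfaces, abelian surfaces and $\bb{P}^2$, much more than
Theorem \ref{thm:positive} is known about the birational geometry
(\cite{BM2}, \cite{Y}, \cite{LZ}), through a classification of the walls. No such
classification is used here. Corollary \ref{cor:volume} is an analogue of
Okounkov's theorem \cite{O} on GIT quotients.

\section{Preliminaries on stability conditions}\label{sect:pre}

\subsection{Notations for triangulated categories}

Let $\bl{D}$ be a triangulated category and $v:K(\bl{D})\to\Lambda$ a
homomorphism to a free abelian group of finite rank. We denote by $\Stab(\bl{D})$
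the space of stability conditions $\sigma=(Z_\sigma,\cP_\sigma)$ in the sense of
\cite{Br1}, where $Z_\sigma$ factors through $\Lambda$ and the support property
holds. The latter means that $\|v(E)\|\le C|Z_\sigma(E)|$ for all semi-stable
$E$, with a constant $C$. The largest and the smallest phases of the
Harder-Narasimhan factors of $E\ne0$ are written $\phi^\pm_\sigma(E)$. We use
two facts. The first follows from the support property, and the second from the
definition of the topology \cite[sect.~6]{Br1}.
\begin{enumerate}
\item[(S1)] For $M>0$, the $\sigma$-semi-stable objects $E$ with
$|Z_\sigma(E)|\le M$ have finitely many classes $v(E)$.
\item[(S2)] For $\ep>0$, there is a neighborhood $U_\ep(\sigma)$ of $\sigma$
such that $|\phi^\pm_\tau(E)-\phi^\pm_\sigma(E)|<\ep$ for all
$\tau\in U_\ep(\sigma)$ and all $E\ne0$.
\end{enumerate}

We set $\frk{A}_\sigma:=\cP_\sigma((0,1])$, and $H^i_\sigma$ denotes the
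cohomology functor of this heart. The category $\cP_\sigma(1)$ consists of the
objects of $\frk{A}_\sigma$ with $\Im Z_\sigma=0$. It is closed under subobjects,
quotients and extensions in $\frk{A}_\sigma$, and its simple objects are the
stable objects of phase $1$.

For $\theta\in\bb{R}$ and $c>0$, \emph{rotating $\sigma$ by $\theta$ and scaling
it by $c$} gives the stability condition with stability function
$ce^{\ii\pi\theta}Z_\sigma$ and slicing $\phi\mapsto\cP_\sigma(\phi-\theta)$. It
depends continuously on $(\sigma,\theta,c)$.

\subsection{Notations for surfaces}

For a smooth complex projective surface $X$, we set
$N(X):=\bb{R}\oplus\NS(X)_{\bb R}\oplus\bb{R}$ and
$$
\mpr{x,y}:=(x_1,y_1)-x_0y_2-x_2y_0,\qquad x=(x_0,x_1,x_2),\ y=(y_0,y_1,y_2).
$$
This pairing has signature $(2,\rho)$ by the Hodge index theorem. The vectors
$v(E):=\ch(E)$ span a lattice $\Lambda\subset N(X)$, and $\varrho_X:=(0,0,1)$ is
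the class of a point. We set
$$
\cH:=\NS(X)_{\bb R}\times\Amp(X)_{\bb R},\qquad
\Amp^1:=\{H\in\Amp(X)_{\bb R}\mid (H^2)=1\}.
$$
Both spaces are contractible.

\begin{thm}[{\cite{Br2}, \cite{AB}; see \cite[Thm.~6.10]{MS}}]
There is a continuous map $\cH\to\Stab(\bl{D}(X))$,
$(\beta,\omega)\mapsto\sigma_{(\beta,\omega)}=(Z_{(\beta,\omega)},\cP_{(\beta,\omega)})$,
such that $Z_{(\beta,\omega)}=\mpr{e^{\beta+\ii\omega},\cdot\,}$ and the heart is
the tilt of the category of coherent sheaves at the $\omega$-slope
$(\beta,\omega)$.
\end{thm}

The real and the imaginary parts of $e^{\beta+\ii\omega}$ are orthogonal, and
both have square $(\omega^2)>0$. So the kernel of $Z_{(\beta,\omega)}$ in $N(X)$
is negative definite, and
\begin{equation}\label{eq:nonzero}
Z_{(\beta,\omega)}(v)\ne0\quad\text{if $v\ne0$ and $\mpr{v^2}\ge0$}.
\end{equation}
For $v=(r,c,a)$, we have $\Im Z_{(\beta,\omega)}(v)=(c-r\beta,\omega)$.

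\section{Stability conditions along a line.}\label{sect:line}

In this section, $\bl{D}$ is an arbitrary triangulated category.

\subsection{The functions $h^i_\sigma$.}

\begin{defn}
For $\sigma\in\Stab(\bl{D})$, $E\in\bl{D}$ and $i\in\bb{Z}$, we set
$h^i_\sigma(E):=\Im Z_\sigma(H^i_\sigma(E))$.
\end{defn}

Thus $h^i_\sigma(E)$ is the sum of $|\Im Z_\sigma(F)|$ over the
Harder-Narasimhan factors $F$ of $E$ with phase in $(-i,1-i)$. It is
non-negative, and it vanishes if and only if there is no such factor. We also
have $\sum_i(-1)^ih^i_\sigma(E)=\Im Z_\sigma(E)$.

\begin{lem}\label{lem:gap}
Let $\sigma\in\Stab(\bl{D})$ and $M>0$. If $\ep\in(0,1/8)$ is sufficiently small,
then every $G\in\cP_\sigma((1-2\ep,1+2\ep))$ with $-\Re Z_\sigma(G)\le M$ belongs
to $\cP_\sigma(1)$.
\end{lem}

\begin{proof}
Each Harder-Narasimhan factor $F$ of $G$ has phase in $(3/4,5/4)$. Hence
$|Z_\sigma(F)|\le-2\Re Z_\sigma(F)\le2M$. By (S1), such semi-stable objects have
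finitely many phases. We take $\ep$ so that none of these phases, except $1$,
lies in $(1-2\ep,1+2\ep)$.
\end{proof}

\begin{lem}\label{lem:local}
Let $\sigma,M,\ep$ be as in Lemma \ref{lem:gap}. Let $G\in\cP_\sigma(1)$ satisfy
$|Z_\sigma(G)|\le M$, and let $\tau\in U_\ep(\sigma)$. Then $h^i_\tau(G)=0$ for
$i\ne-1,0$, and
\begin{equation}\label{eq:local}
h^{-1}_\tau(G)=\max_{F\subset G}\bigl(-\Im Z_\tau(F)\bigr),\qquad
h^0_\tau(G)=h^{-1}_\tau(G)+\Im Z_\tau(G).
\end{equation}
Here $F$ runs over the subobjects of $G$ in $\cP_\sigma(1)$, and their classes
lie in a finite set depending only on $\sigma$ and $M$. In particular,
$G\in\cP_\tau(1)$ if and only if $\Im Z_\tau(G)=0$ and $\Im Z_\tau(F)\ge0$ for
all such $F$.
\end{lem}

\begin{proof}
By (S2), we have $\cP_\sigma(1)\subset\cP_\tau((1-\ep,1+\ep))$. So an object of
$\cP_\sigma(1)$ has $H^i_\tau=0$ for $i\ne-1,0$. This gives the vanishing and the
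second formula. Since $|Z_\sigma(F)|\le M$, the finiteness follows from (S1).

For a subobject $F$, we have $H^{-2}_\tau(G/F)=0$. Hence
$H^{-1}_\tau(F)\to H^{-1}_\tau(G)$ is injective, and
$$
h^{-1}_\tau(G)\ge h^{-1}_\tau(F)\ge h^{-1}_\tau(F)-h^0_\tau(F)=-\Im Z_\tau(F).
$$
To see that the equality is attained, we take the exact triangle
$G^+\to G\to G^-$ with $G^+:=H^{-1}_\tau(G)[1]$ and $G^-:=H^0_\tau(G)$. Then
$$
G^\pm\in\cP_\tau((1-\ep,1+\ep))\subset\cP_\sigma((1-2\ep,1+2\ep)).
$$
The numbers $-\Re Z_\sigma(G^\pm)$ are non-negative and their sum is at most
$M$. By Lemma \ref{lem:gap}, $G^\pm\in\cP_\sigma(1)$. So $G^+$ is a subobject of
$G$ in $\cP_\sigma(1)$, and $-\Im Z_\tau(G^+)=h^{-1}_\tau(G)$.

Finally, $G\in\cP_\tau(1)$ if and only if $h^{-1}_\tau(G)=h^0_\tau(G)=0$, because
the phases of $G$ lie in $(0,2)$.
\end{proof}

\begin{prop}\label{prop:max}
For $\sigma\in\Stab(\bl{D})$ and $E\in\bl{D}$, there are a neighborhood $U$ of
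$\sigma$ and non-empty finite sets $S_i\subset\Lambda$ such that
$$
h^i_\tau(E)=\max_{u\in S_i}\Im Z_\tau(u)\qquad(\tau\in U,\ i\in\bb{Z}).
$$
\end{prop}

\begin{proof}
Let $E_1,\dots,E_m$ be the Harder-Narasimhan factors of $E$ for $\sigma$, with
phases $\phi_1>\dots>\phi_m$. We set $M:=\max_j|Z_\sigma(E_j)|$. We take $\ep$ as
in Lemma \ref{lem:gap}, and so small that distinct elements of
$\{\phi_1,\dots,\phi_m\}\cup\bb{Z}$ differ by more than $2\ep$. For
$\tau\in U_\ep(\sigma)$, the phases of $E_j$ lie in $(\phi_j-\ep,\phi_j+\ep)$.
These intervals are disjoint. So the Harder-Narasimhan factors of $E$ for $\tau$
are those of $E_1,\dots,E_m$, and $h^i_\tau(E)=\sum_jh^i_\tau(E_j)$.

If $\phi_j\notin\bb{Z}$, then a fixed shift of $E_j$ belongs to $\frk{A}_\tau$
for all $\tau\in U_\ep(\sigma)$. Hence $h^i_\tau(E_j)=\Im Z_\tau(u)$ with a fixed
$u\in\{0,\pm v(E_j)\}$. If $\phi_j\in\bb{Z}$, we apply \eqref{eq:local} to
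$E_j[1-\phi_j]$. A sum of functions of the required form is again of that form.
\end{proof}

\begin{cor}[{cf.\ \cite{Li}}]\label{cor:Li}
Let $\sigma_y$ $(y\in Y)$ be a continuous family of stability conditions over a
connected space, and assume that $\Im Z_{\sigma_y}$ is independent of $y$. Then
the numbers $h^i_{\sigma_y}(E)$ and the category $\cP_{\sigma_y}(1)$ are
independent of $y$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:max}, $h^i_{\sigma_y}(E)$ is locally constant. If
$0\ne E\in\cP_{\sigma_y}(1)$ for one $y$, then all these numbers vanish. So the
continuous functions $\phi^\pm_{\sigma_y}(E)$ take integer values, and they are
equal to $1$ everywhere.
\end{proof}

\subsection{Convexity.}

\begin{defn}
A continuous path $\sigma_t=(Z_t,\cP_t)$ $(0\le t\le1)$ in $\Stab(\bl{D})$ is
called a \emph{linear path} if $\Im Z_t=(1-t)\Im Z_0+t\Im Z_1$.
\end{defn}

\begin{thm}\label{thm:convex}
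Let $\sigma_t$ be a linear path and $E$ a non-zero object of $\bl{D}$.
\begin{enumerate}
\item[(1)] For each $i$, the function $t\mapsto h^i_{\sigma_t}(E)$ is convex and
piecewise affine.
\item[(2)] Let $m\le n$ be integers. If $E\in\cP_t([m,n])$ for $t=0$ and $t=1$,
then the same holds for all $t$.
\item[(3)] Assume that $E\in\cP_0(1)\cap\cP_1(1)$. If $E$ is $\sigma_t$-stable
for one $t\in[0,1]$, then it is $\sigma_t$-stable for all $t\in(0,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{prop:max}, the function is locally the maximum of
finitely many affine functions of $t$. So it is continuous and piecewise affine,
and its slope does not decrease at any point.

(2) Let $(-i,1-i)$ be disjoint from $[m,n]$. The function $h^i_{\sigma_t}(E)$ is
convex and non-negative, and it vanishes at $t=0,1$. So it vanishes identically.
Hence $\phi^\pm_{\sigma_t}(E)\in[m,n]\cup\bb{Z}$ for all $t$. By continuity,
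these phases stay in $[m,n]$.

(3) By (2), $E\in\cP_t(1)$ for all $t$. Assume that $E$ is not stable at some
point of $(0,1)$. Then there is an exact triangle $F\to E\to G$ with $F,G\ne0$
such that the closed set
$$
J:=\{t\in[0,1]\mid F,G\in\cP_t(1)\}
$$
meets $(0,1)$. It is sufficient to show that $J\cap(0,1)$ is open. Indeed, then
$J=[0,1]$, and $E$ is stable nowhere.

Let $t_1\in J\cap(0,1)$, and let $F'$ be a subobject of $E$ in $\cP_{t_1}(1)$.
By Lemma \ref{lem:local}, $\Im Z_t(F')\ge0$ for $t$ near $t_1$. This affine
function vanishes at $t_1$, so it vanishes identically. Every subobject of $F$ or
$G$ in $\cP_{t_1}(1)$ is a quotient of one subobject of $E$ by another. Hence
$\Im Z_t$ vanishes on it as well. Applying Lemma \ref{lem:local} to $F$ and $G$,
we get $t\in J$ for $t$ near $t_1$.
\end{proof}

\begin{rem}
If $Z_t$ itself is affine in $t$, then every rotation of the path is a linear
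path. In this case, the proof of (2) shows that
$\phi^+_{\sigma_t}(E)\le\max\{\phi^+_{\sigma_0}(E),\phi^+_{\sigma_1}(E)\}$, and
similarly for $\phi^-$. For surfaces we need the freedom in the real part, since
the functions $Z_{(\beta,\omega)}$ lie on a quadric.
\end{rem}

\section{The structure of walls on a projective surface.}\label{sect:surface}

\subsection{A linear parameter space.}

For $(\beta,\omega)\in\cH$ and $\kappa\in\bb{R}$, we set
\begin{equation}\label{eq:xi}
\xi:=\Re e^{\beta+\ii\omega}-\kappa\Im e^{\beta+\ii\omega}\in N(X),\qquad
H:=\omega/\sqrt{(\omega^2)}.
\end{equation}
Then $\xi_0=1$, $\xi_1=\beta-\kappa\omega$ and
$\mpr{\xi^2}=(1+\kappa^2)(\omega^2)$. Hence $\xi$ belongs to
$$
\Omega:=\{\xi\in N(X)\mid \xi_0=1,\ \mpr{\xi^2}>0\}.
$$
A vector of $\Omega$ is determined by $\xi_1$ and $\mpr{\xi^2}$. So
$(\beta,\omega,\kappa)\mapsto(\xi,H,\kappa)$ is a homeomorphism
\begin{equation}\label{eq:homeo}
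\cH\times\bb{R}\cong\Omega\times\Amp^1\times\bb{R},
\end{equation}
whose inverse is given by $\omega=\sqrt{\mpr{\xi^2}/(1+\kappa^2)}\,H$ and
$\beta=\xi_1+\kappa\omega$.

We define $\phi\in(0,1)$ by $\cot\pi\phi=\kappa$. Let $\tau(\xi,H,\kappa)$ be the
stability condition obtained by rotating $\sigma_{(\beta,\omega)}$ by $1-\phi$
and scaling it by $1/\sin\pi\phi$. Its stability function is
$(\ii-\kappa)Z_{(\beta,\omega)}$. Therefore
\begin{equation}\label{eq:tau}
\Im Z_{\tau(\xi,H,\kappa)}=\mpr{\xi,\cdot\,},\qquad
\cP_{\tau(\xi,H,\kappa)}(1)=\cP_{(\beta,\omega)}(\phi).
\end{equation}
Since $\Amp^1\times\bb{R}$ is connected, Corollary \ref{cor:Li} gives the
following.

\begin{prop}\label{prop:indep}
The category $\cP_\xi:=\cP_{(\beta,\omega)}(\phi)$ depends only on $\xi$.
\end{prop}

We call the objects of $\cP_\xi$ \emph{$\xi$-semi-stable}, and its simple objects
\emph{$\xi$-stable}. We fix $H_0\in\Amp^1$ proportional to an ample divisor, and
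write $\tau(\xi):=\tau(\xi,H_0,0)$. By \eqref{eq:tau}, $\tau$ sends every segment
in $\Omega$ to a linear path.

From now on, $v=(r,c,a)\in\Lambda$ is non-zero and satisfies $\mpr{v^2}\ge0$.

\begin{defn}
We set
\begin{align*}
\cH_v&:=\{(\beta,\omega)\in\cH\mid\Im Z_{(\beta,\omega)}(v)>0\},\\
\Omega_v&:=\{\xi\in\Omega\mid\mpr{\xi,v}=0,\ (c-r\xi_1,H_0)>0\}.
\end{align*}
\end{defn}

\begin{lem}\label{lem:domain}
\begin{enumerate}
\item[(1)] Putting $\kappa:=\Re Z_{(\beta,\omega)}(v)/\Im Z_{(\beta,\omega)}(v)$
in \eqref{eq:xi}, we get a homeomorphism
$\cH_v\cong\Omega_v\times\Amp^1\times\bb{R}$. An object $E$ with $v(E)=v$ is
$\sigma_{(\beta,\omega)}$-(semi-)stable of phase in $(0,1)$ if and only if
$(\beta,\omega)\in\cH_v$ and $E$ is $\xi$-(semi-)stable.
\item[(2)] $\Omega_v$ is convex. If it is not empty, it is open in an affine
space of dimension $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
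(1) Under \eqref{eq:homeo}, the condition $\mpr{\xi,v}=0$ means that
$\Re Z_{(\beta,\omega)}(v)=\kappa\Im Z_{(\beta,\omega)}(v)$. If it holds, then
$\Im Z_{(\beta,\omega)}(v)\ne0$ by \eqref{eq:nonzero}. So for a fixed $\xi$, the
sign of this number does not depend on $(H,\kappa)$. At $(H_0,0)$, it is the sign
of $(c-r\xi_1,H_0)$. This gives the homeomorphism. The second claim follows from
\eqref{eq:tau}.

(2) Assume that $r\ne0$. On the affine space $\{\xi_0=1,\ \mpr{\xi,v}=0\}$, the
class $L:=c-r\xi_1\in\NS(X)_{\bb R}$ is an affine coordinate, and
$r^2\mpr{\xi^2}=(L^2)-\mpr{v^2}$. Hence
$$
\Omega_v\cong\{L\mid (L^2)>\mpr{v^2},\ (L,H_0)>0\}.
$$
By the Hodge index theorem, $\sqrt{(L^2)}$ is a concave function on the positive
cone. Since $\mpr{v^2}\ge0$, this set is convex.

Assume that $r=0$. If $(c,H_0)\le0$, then $\Omega_v$ is empty. Otherwise
$\Omega_v$ is defined by $(\xi_1,c)=a$ and $\xi_2<(\xi_1^2)/2$. Since
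$(c^2)\ge0$, the intersection form is negative semi-definite on $c^\perp$. So
$(\xi_1^2)$ is concave on the hyperplane $(\xi_1,c)=a$, and $\Omega_v$ is convex.
\end{proof}

The next lemma is the usual local description of walls (cf.\ \cite[Prop.~9.3]{Br2}).

\begin{lem}\label{lem:walls}
For $\xi\in\Omega_v$, there are a neighborhood $U\subset\Omega_v$ of $\xi$ and a
finite set $S\subset\Lambda\cap\xi^\perp$ such that the following holds for every
object $E$ with $v(E)=v$.
\begin{enumerate}
\item[(1)] If $E\in\cP_\xi$, then every subobject $F$ of $E$ in $\cP_\xi$
satisfies $v(F)\in S$.
\item[(2)] For $\eta\in U$, we have $E\in\cP_\eta$ if and only if $E\in\cP_\xi$
and $\mpr{\eta,v(F)}\ge0$ for all such $F$.
\end{enumerate}
\end{lem}

\begin{proof}
We set $\sigma:=\tau(\xi)$ and $M:=|Z_\sigma(v)|$. We take $\ep$ as in
Lemma \ref{lem:gap}, and $U$ with $\tau(U)\subset U_\ep(\sigma)$. If
$E\in\cP_\eta$, then $E\in\cP_\xi$ by (S2) and Lemma \ref{lem:gap}. The rest is
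Lemma \ref{lem:local}.
\end{proof}

\subsection{The semi-stable locus of an object.}

\begin{defn}
For $E\in\bl{D}(X)$ with $v(E)=v$, we set
$K(E):=\{\xi\in\Omega_v\mid E\in\cP_\xi\}$.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a smooth complex projective surface, and let $E\in\bl{D}(X)$ be an
object such that $v:=v(E)\ne0$ and $\mpr{v^2}\ge0$.
\begin{enumerate}
\item[(1)] $K(E)$ is convex and closed in $\Omega_v$. Near each of its points, it
is defined by finitely many rational linear inequalities.
\item[(2)] Assume that $K(E)\ne\emptyset$. Let $\Sigma$ be the set of classes
$v(F)$, where $F$ is a subobject of $E$ in $\cP_\eta$ for some $\eta\in K(E)$.
Then
$$
K(E)=\{\xi\in\Omega_v\mid\mpr{\xi,u}\ge0\text{ for all }u\in\Sigma\}.
$$
\item[(3)] The set of $\xi\in\Omega_v$ such that $E$ is $\xi$-stable is empty or
is the interior of $K(E)$ in $\Omega_v$.
\item[(4)] The set of $(\beta,\omega)$ such that $E$ is
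$\sigma_{(\beta,\omega)}$-semi-stable of phase in $(0,1)$ is empty or
contractible. The same holds for stability.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:domain} (2), the segment joining two points of $K(E)$ lies
in $\Omega_v$. Its image by $\tau$ is a linear path. So the convexity follows
from Theorem \ref{thm:convex} (2) with $m=n=1$. $K(E)$ is closed by the
continuity of $\phi^\pm$. The last claim is Lemma \ref{lem:walls}.

(2) Let $\xi,\eta\in K(E)$, and let $F$ be a subobject of $E$ in $\cP_\eta$. By
(1), $\eta+t(\xi-\eta)\in K(E)$ for $0\le t\le1$. For a small $t>0$,
Lemma \ref{lem:walls} gives
$$
0\le\mpr{\eta+t(\xi-\eta),v(F)}=t\mpr{\xi,v(F)}.
$$
Conversely, let $\xi\in\Omega_v\setminus K(E)$. On a segment from a point of
$K(E)$ to $\xi$, let $\eta$ be the last point in $K(E)$. Applying
Lemma \ref{lem:walls} to a point slightly beyond $\eta$, we get a subobject $F$
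of $E$ in $\cP_\eta$ with $\mpr{\xi,v(F)}<0$.

(3) Assume that $E$ is $\eta$-stable. Its only subobjects in $\cP_\eta$ are $0$
and $E$. So $\eta$ is an interior point of $K(E)$ by Lemma \ref{lem:walls}. Any
other interior point $\xi$ lies strictly between $\eta$ and a point of $K(E)$.
Hence $E$ is $\xi$-stable by Theorem \ref{thm:convex} (3).

(4) By Lemma \ref{lem:domain} (1), each of these sets is homeomorphic to the
product of a convex set and $\Amp^1\times\bb{R}$.
\end{proof}

Let $\cM_\xi(v)$ be the moduli stack of $\xi$-semi-stable objects of class $v$.
By Theorem \ref{thm:main} (1) and Helly's theorem, we get the following.

\begin{cor}
\begin{enumerate}
\item[(1)] If $\zeta$ lies on the segment joining $\xi,\eta\in\Omega_v$, then
$\cM_\xi(v)\cap\cM_\eta(v)\subset\cM_\zeta(v)$. Thus any two of these moduli
stacks are connected by finitely many wall crossings which do not destabilize any
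of their common objects.
\item[(2)] Let $E_1,\dots,E_m$ be objects of class $v$. If any $\rho+1$ or fewer
of them are $\xi$-semi-stable for a common $\xi\in\Omega_v$, then so are all of
them.
\end{enumerate}
\end{cor}

Slope stability is seen at infinity of $K(E)$. If $r>0$, we use the affine
coordinate $D:=c/r-\xi_1$. Then
\begin{equation}\label{eq:D}
\Omega_v=\{D\in\NS(X)_{\bb R}\mid (D^2)>\mpr{v^2}/r^2,\ (D,H_0)>0\}.
\end{equation}

\begin{cor}\label{cor:ray}
Let $E$ be a torsion free sheaf which is $\mu$-stable with respect to an ample
divisor $H$. If $D\in K(E)$, then $D+bH\in K(E)$ for all $b\ge0$.
\end{cor}

\begin{proof}
We set $\beta:=c/r-H$. Then $E$ is $\sigma_{(\beta,tH)}$-semi-stable for $t\gg0$
\cite[Lem.~6.18]{MS}. We have
$$
Z_{(\beta,tH)}(v)=\frac{r(t^2-1)(H^2)}{2}+\frac{\mpr{v^2}}{2r}+\ii\,rt(H^2).
$$
So the corresponding point of $\Omega_v$ is $(1+\kappa t)H$, where
$\kappa t\to\infty$ as $t\to\infty$. Hence $uH\in K(E)$ for $u\gg0$. By
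convexity, $(1-b/u)D+bH\in K(E)$. The limit $D+bH$ belongs to $\Omega_v$, and
therefore to $K(E)$.
\end{proof}

\section{Relation with the determinant line bundles.}\label{sect:det}

\subsection{Families of semi-stable objects.}

A \emph{family} over a variety $T$ is a perfect complex $\cE$ on $X\times T$
whose derived fibers $\cE_t$ have class $v$. For $\xi\in v^\perp$ and a morphism
$C\to T$ from a smooth projective curve, we set
$$
(\lambda_\cE(\xi),C):=\mpr{\xi,v(p_{X*}\cE_C)},
$$
where $\cE_C$ is the pull-back to $X\times C$, and the functors are derived. The
numerical class $\lambda_\cE(\xi)$ is a real combination of determinant line
bundles \cite[sect.~4]{BM1}, and it is linear in $\xi$. We recall the known
results that we use.

\begin{thm}\label{thm:known}
Let $\xi\in\Omega_v$.
\begin{enumerate}
\item[(1)] For a family $\cE$ over $T$, the set
$T_\xi:=\{t\in T\mid\cE_t\in\cP_\xi\}$ is open.
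\item[(2)] A family of $\xi$-semi-stable objects over a dense open subset of a
smooth curve extends to such a family over the whole curve.
\item[(3)] If $T_\xi=T$, then $\lambda_\cE(\xi)$ is nef.
\item[(4)] $\cM_\xi(v)$ has a good moduli space $M_\xi(v)$, which is a proper
algebraic space. It carries a nef numerical class $L_\xi$, which pulls back to
$\lambda_\cE(\xi)$ for every family $\cE$ of $\xi$-semi-stable objects.
\end{enumerate}
\end{thm}

For (1) and (4), see \cite[Thm.~1.3, Thm.~21.24, Thm.~21.25]{BLMNPS}, which build
on \cite{T} and \cite{AHH}. Claim (3) is \cite[Lem.~3.3]{BM1}. Claim (2) is
\cite[Thm.~4.1.1, Prop.~5.0.1]{AP}, where it is proved for objects of phase $1$
when the stability function has a discrete image. We reduce to that case as
follows. By Lemma \ref{lem:walls}, we may replace $\xi$ by a nearby rational
point of $\Omega_v\cap S^\perp$. Then the stability function of $\tau(\xi)$
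becomes rational after multiplying its real part by a positive constant, and this
operation does not change $\cP_\xi$.

\begin{lem}\label{lem:compare}
Let $\xi\in\Omega_v$. Let $\cE$ and $\cF$ be families over a smooth projective
curve $C$ which are isomorphic over a dense open subset. Assume that
$\cF_x\in\cP_\xi$ and $\cE_x\in\cP_{\tau(\xi)}((0,2))$ for all $x\in C$. Then
$$
(\lambda_\cE(\xi),C)\ge(\lambda_\cF(\xi),C),
$$
and the equality holds if and only if $\cE_x\in\cP_\xi$ for all $x$.
\end{lem}

\begin{proof}
We write $H^i$ and $h^i$ for $H^i_{\tau(\xi)}$ and $h^i_{\tau(\xi)}$. For a
sufficiently large effective divisor $A$ on $C$, the given isomorphism extends to
a morphism $\cF(-A)\to\cE$. Its cone $\mathcal{Q}$ is supported on finitely many
fibers. We set $Q:=p_{X*}\mathcal{Q}$. Since $\mpr{\xi,v}=0$, we have
\begin{equation}\label{eq:difference}
(\lambda_\cE(\xi),C)-(\lambda_\cF(\xi),C)=\mpr{\xi,v(Q)}.
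\end{equation}

We take an effective divisor $B$ on $C$ which contains the image of the support
of $\mathcal{Q}$ with large multiplicities. Then the natural morphism
$\mathcal{Q}(-B)\to\mathcal{Q}$ is zero. We also have
$\mathcal{Q}(-B)\cong\mathcal{Q}$, since $\cO_C(-B)$ is trivial near a finite
set. Tensoring with $\cO_B$ and taking the direct image, we get an exact triangle
$$
F\to E\to Q\oplus Q[1]\to F[1],
$$
where $F:=p_{X*}(\cF(-A)\otimes\cO_B)$ and $E:=p_{X*}(\cE\otimes\cO_B)$. These
two objects are successive extensions of fibers of $\cF$ and $\cE$ respectively.
Hence $F\in\cP_\xi$, and $H^i(E)=0$ for $i\ne-1,0$. It follows that
$H^i(Q\oplus Q[1])=0$ for $i\ne-1,0$, which forces $Q\in\frk{A}_{\tau(\xi)}$.
Therefore \eqref{eq:difference} is non-negative.

Assume that it is zero. The exact sequence $F\to H^0(E)\to Q$ shows that
$h^0(E)=0$. For $x\in B$, $H^0(\cE_x)$ is a quotient of $H^0(E)$. So
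$h^0(\cE_x)=0$, and $\mpr{\xi,v}=0$ gives $h^{-1}(\cE_x)=0$. Since the phases of
$\cE_x$ lie in $(0,2)$, we get $\cE_x\in\cP_\xi$. For $x\notin B$, we have
$\cE_x\cong\cF_x$. Conversely, if all $\cE_x$ belong to $\cP_\xi$, then we get
the opposite inequality by exchanging $\cE$ and $\cF$.
\end{proof}

\subsection{Positivity beyond a chamber.}

For a family $\cE$ over an irreducible variety $T$, we set
$$
K(\cE):=\{\xi\in\Omega_v\mid T_\xi\ne\emptyset\}.
$$
Any two non-empty open subsets of $T$ meet. So $K(\cE)$ is convex by
Theorem \ref{thm:main}.

\begin{defn}
Let $\cE$ be a family over a smooth projective curve $C$, and let $\xi\in K(\cE)$.
A \emph{$\xi$-model} of $\cE$ is a family $\cF$ of $\xi$-semi-stable objects over
$C$ which is isomorphic to $\cE$ over a dense open subset. We set
$d_\cE(\xi):=(\lambda_\cF(\xi),C)$.
\end{defn}

A $\xi$-model exists by Theorem \ref{thm:known} (1), (2). The number $d_\cE(\xi)$
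is independent of the model by Lemma \ref{lem:compare}, and it is non-negative by
Theorem \ref{thm:known} (3).

\begin{thm}\label{thm:positive}
Let $\cE$ be a family over a smooth projective curve $C$.
\begin{enumerate}
\item[(1)] $d_\cE$ is a concave function on $K(\cE)$.
\item[(2)] Assume that all fibers of $\cE$ are $\eta$-semi-stable for some
$\eta\in\Omega_v$. Then
$$
(\lambda_\cE(\xi),C)\ge d_\cE(\xi)\ge0\qquad\text{for all }\xi\in K(\cE).
$$
The first inequality is strict unless all fibers of $\cE$ are $\xi$-semi-stable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\xi(t)$ $(0\le t\le1)$ be a segment in $K(\cE)$, and set
$d(t):=d_\cE(\xi(t))$. We fix $t_0$. By Lemma \ref{lem:walls}, for a small
$\delta>0$ the $\xi(t)$-semi-stable objects of class $v$ are the same for all
$t\in(t_0,t_0+\delta)$, and they are $\xi(t_0)$-semi-stable. So one family is a
$\xi(t)$-model for all $t\in[t_0,t_0+\delta)$, and $d$ is affine on this
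interval. The same holds on the left of $t_0$. Hence $d$ is continuous and
piecewise affine.

Let $\cF$ be a $\xi(t_0)$-model. For $t$ near $t_0$, all fibers of $\cF$ belong
to $\cP_{\tau(\xi(t))}((0,2))$ by (S2). By Lemma \ref{lem:compare},
$$
d(t)\le(\lambda_\cF(\xi(t)),C).
$$
The right hand side is affine in $t$, and the equality holds at $t_0$. So the
slope of $d$ does not increase at $t_0$. Therefore $d$ is concave.

(2) We set $\xi(t):=\eta+t(\xi-\eta)$ and
$e(t):=(\lambda_\cE(\xi(t)),C)-d_\cE(\xi(t))$. By (1), $e$ is convex. By
Theorem \ref{thm:main} (1), the set of $t$ such that all fibers of $\cE$ are
$\xi(t)$-semi-stable is an interval $[0,t_0]$, and $e$ vanishes on it. If
$t_0=1$, we are done. If $t_0<1$, then $e(t)>0$ for $t$ slightly larger than
$t_0$, by (S2) and Lemma \ref{lem:compare}. The convexity gives $e(1)>0$.
\end{proof}

In the following two corollaries, $T$ is a smooth projective variety of dimension
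$n\ge1$. We use the fact that a real divisor class is pseudo-effective if it is
non-negative on all curves meeting a dense open subset \cite[Thm.~2.2]{BDPP}.

\begin{cor}\label{cor:base}
Let $\xi,\eta\in\Omega_v$, and let $\cE$ be a family of $\eta$-semi-stable
objects over $T$. Then every irreducible curve $C\subset T$ with
$(\lambda_\cE(\xi),C)<0$ is contained in $T\setminus T_\xi$. If
$T_\xi\ne\emptyset$, then $\lambda_\cE(\xi)$ is pseudo-effective.
\end{cor}

\begin{proof}
We apply Theorem \ref{thm:positive} (2) to the normalization of a curve meeting
$T_\xi$.
\end{proof}

For a family $\cE$ over $T$ and $\xi\in K(\cE)$, we have a morphism
$T_\xi\to M_\xi(v)$. It extends to a morphism $g_\xi:T'\to M_\xi(v)$ on a smooth
projective variety $T'$ with a birational morphism to $T$. We set
$$
\vol_\cE(\xi):=((g_\xi^*L_\xi)^n),
$$
which does not depend on $T'$. If $g_\xi$ is birational onto an irreducible
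component of $M_\xi(v)$, this is the volume of $L_\xi$ on that component.

\begin{cor}\label{cor:volume}
The function $\xi\mapsto\vol_\cE(\xi)^{1/n}$ is concave on $K(\cE)$.
\end{cor}

\begin{proof}
Let $\xi,\eta\in K(\cE)$ and $\zeta:=(1-t)\xi+t\eta$ with $0\le t\le1$. We take
one $T'$ for these three points, and set
$$
P:=g_\zeta^*L_\zeta,\qquad P':=(1-t)g_\xi^*L_\xi+t\,g_\eta^*L_\eta .
$$
Both classes are nef. Let $C\to T'$ be a smooth projective curve meeting the
preimage of $T_\xi\cap T_\eta$. A $\xi$-model of $\cE_C$ defines a morphism
$C\to M_\xi(v)$. It agrees with $g_\xi$, since $M_\xi(v)$ is separated. Hence
$(g_\xi^*L_\xi,C)=d_{\cE_C}(\xi)$, and the same holds for $\eta$ and $\zeta$. By
Theorem \ref{thm:positive} (1), $(P-P',C)\ge0$. So $P-P'$ is pseudo-effective,
and
$$
(P^n)-(P'^n)=\sum_{j=0}^{n-1}((P-P')\cdot P^j\cdot P'^{\,n-1-j})\ge0.
$$
By the Khovanskii-Teissier inequality \cite[sect.~1.6]{La}, we also have
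$(P'^n)^{1/n}\ge(1-t)\vol_\cE(\xi)^{1/n}+t\vol_\cE(\eta)^{1/n}$.
\end{proof}

\section{Abelian surfaces and Fourier-Mukai transforms.}\label{sect:abelian}

In this section, $X$ is an abelian surface and $\mpr{v^2}>0$. We shall remove the
restriction on the phase.

The ample cone is a component of $\{(\omega^2)>0\}$. So by taking the span of the
real and the imaginary parts of $e^{\beta+\ii\omega}$, we identify $\cH$ with the
space of all positive definite planes $\Pi\subset N(X)$. The line
$\Pi\cap v^\perp$ is spanned by
$$
\xi(\beta,\omega):=-\Im\frac{e^{\beta+\ii\omega}}{Z_{(\beta,\omega)}(v)}.
$$
On $\cH_v$, this is a positive multiple of the vector $\xi$ in
Lemma \ref{lem:domain}. The space $v^\perp$ has signature $(1,\rho)$. Let $P^+$
be the component of its positive cone containing the vectors
$\xi(\beta,\omega)$.

\begin{thm}\label{thm:abelian}
For $E\in\bl{D}(X)$ with $v(E)=v$, there is a convex cone
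$\widetilde K(E)\subset P^+$, possibly empty, such that $E$ is
$\sigma_{(\beta,\omega)}$-semi-stable if and only if
$\xi(\beta,\omega)\in\widetilde K(E)$. If $E$ is stable for some
$(\beta,\omega)$, then it is stable exactly when $\xi(\beta,\omega)$ is in the
interior of $\widetilde K(E)$.
\end{thm}

\begin{proof}
Since $\cH$ is contractible, there is a continuous function $\phi:\cH\to\bb{R}$
with $Z_{(\beta,\omega)}(v)\in\bb{R}_{>0}e^{\ii\pi\phi}$. For $\Pi\in\cH$ and
$\xi\in\Pi\cap P^+$, we rotate $\sigma_{(\beta,\omega)}$ by $1-\phi$ and scale it
so that the imaginary part of the stability function becomes
$\mpr{\xi,\cdot\,}$. We denote the result by $\tau(\Pi,\xi)$. Then $E$ is
$\sigma_{(\beta,\omega)}$-semi-stable if and only if
$E[2k]\in\cP_{\tau(\Pi,\xi)}(1)$ for some integer $k$.

The planes $\Pi$ containing $\xi$ correspond to the positive lines in
$\xi^\perp$, and they form a connected set. By Corollary \ref{cor:Li},
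$\cP_{\tau(\Pi,\xi)}(1)$ depends only on $\xi$. So we may use
$\tau_\xi:=\tau(\bb{R}\xi+\bb{R}v,\xi)$, which sends segments in $P^+$ to linear
paths. By Theorem \ref{thm:convex} (2), each
$$
K_k:=\{\xi\in P^+\mid E[2k]\in\cP_{\tau_\xi}(1)\}
$$
is a convex cone.

We show that at most one $K_k$ is non-empty. We write
$Z_{\tau_\xi}=\mpr{\eta+\ii\xi,\cdot\,}$. Then $\eta\in\bb{R}\xi+\bb{R}v$ is
orthogonal to $\xi$, and $\mpr{\eta,v}<0$. Hence $\eta=-bv$ with $b>0$. Let
$\tau'_\xi$ be obtained by rotating $\tau_\xi$ by $-1/2$ and scaling it by $1/b$.
Then $\Im Z_{\tau'_\xi}=\mpr{v,\cdot\,}$. By Corollary \ref{cor:Li},
$h^i_{\tau'_\xi}(E)$ is independent of $\xi$. If $\xi\in K_k$, this number is
non-zero exactly for $i=2k$. So $k$ is unique, and we set
$\widetilde K(E):=\bigcup_kK_k$. The claim on stability follows from
Lemma \ref{lem:local} and Theorem \ref{thm:convex} (3), as in the proof of
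Theorem \ref{thm:main} (3).
\end{proof}

We set
$$
\widetilde K(E)^\vee:=\{w\in N(X)\mid\mpr{\xi,w}\ge0\text{ for all }
\xi\in\widetilde K(E)\}.
$$

\begin{cor}\label{cor:FM}
Let $E$ be an object with $v(E)=v$ which is $\sigma_{(\beta,\omega)}$-stable for
some $(\beta,\omega)$. Let $\Phi:\bl{D}(X)\to\bl{D}(Y)$ be a Fourier-Mukai
transform, and set $w:=\Phi^{-1}(\varrho_Y)$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Up to shift, $\Phi(E)$ is a locally free sheaf which is $\mu$-stable
with respect to some ample divisor.
\item[(ii)] Neither $w$ nor $-w$ belongs to the convex cone
$\widetilde K(E)^\vee$.
\end{enumerate}
\end{cor}

\begin{proof}
Up to rotation and scaling, $\Phi$ identifies the stability conditions
$\sigma_{(\beta,\omega)}$ on $X$ with those on $Y$ (\cite[sect.~15]{Br2},
\cite[sect.~3]{YY}). Hence $\widetilde K(\Phi(E))=\pm\Phi(\widetilde K(E))$, and
we may assume that $\Phi$ is the identity and $w=\varrho_X$.

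If $r=0$, then (i) fails. So does (ii), since $\varrho_X$ is an isotropic vector
of $v^\perp$. Assume that $r\ne0$. Condition (ii) says that
$\mpr{\cdot,\varrho_X}$ takes both signs on $\widetilde K(E)$. By convexity, this
means that it vanishes at an interior point. The equation
$\mpr{\xi(\beta,\omega),\varrho_X}=0$ is equivalent to $(c-r\beta,\omega)=0$, and
rational points are dense in this hypersurface. So by Theorem \ref{thm:abelian},
(ii) holds if and only if $E$ is stable of integral phase for some rational
$(\beta,\omega)$. The stable objects of phase $1$ and of non-zero rank are the
objects $F[1]$, where $F$ is a locally free $\mu_\omega$-stable sheaf of slope
$(\beta,\omega)$ (\cite[Prop.~2.2]{Hu}, whose proof applies to any surface).
Since we can take $\beta=c/r$ for any $\omega$, this condition is (i).
\end{proof}

\section{Examples}\label{sect:example}

We set $v:=(1,0,-\ell)$ with $\ell\ge2$. In the coordinate \eqref{eq:D}, we have
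$\xi=(1,-D,\ell)$, and $\Omega_v$ is the part of the positive cone defined by
$(D^2)>2\ell$.

(1) Let $X$ be any surface, and let $\mathcal{I}$ be the universal ideal sheaf
over $\Hilb^\ell(X)$. All its fibers are $\eta$-semi-stable for a common
$\eta\in\Omega_v$, since the walls in a half plane are bounded \cite{Ma}. We
denote by $L^{[\ell]}$ the class on $\Hilb^\ell(X)$ induced by
$L\in\NS(X)_{\bb R}$, and by $2\delta$ the exceptional divisor of the
Hilbert-Chow morphism. By the Riemann-Roch theorem,
$$
\lambda_{\mathcal I}(\xi)=(D+\tfrac12K_X)^{[\ell]}-\delta
$$
(cf.\ \cite{BHL}, where this class is used at the first wall). For each subscheme
$Z$ of length $\ell$, the set $K(I_Z)$ is convex, and it is preserved by adding
ample $\bb{Q}$-divisors (Corollary \ref{cor:ray}). If $D\in K(I_Z)$, then
Corollary \ref{cor:base} shows that $(D+\frac12K_X)^{[\ell]}-\delta$ is
pseudo-effective, and that it is non-negative on every irreducible curve through
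$Z$.

(2) Let $X$ be the product of two non-isogenous elliptic curves, and let
$f_1,f_2$ be the classes of the fibers. We write $D=xf_1+yf_2$. Then
$\Omega_v=\{xy>\ell,\ x>0\}$. Assume that $\ell=mn$. Let $F_1$ be a union of $m$
distinct fibers of class $f_1$, let $F_2$ be a union of $n$ distinct fibers of
class $f_2$, and set $Z:=F_1\cap F_2$. We have an exact sequence
$$
0\to\cO_X(-F_1)\to I_Z\to\cO_{F_1}(-F_2)\to0,
$$
and $\mpr{\xi,v(\cO_X(-F_1))}=m(y-n)$. Line bundles on $X$ and on a fiber are
Fourier-Mukai transforms of points up to shift, so they are stable for all
$(\beta,\omega)$. On the ray $\{y=n,\ x>m\}$ with $\kappa=0$, the two outer terms
have phase $1/2$. Hence this ray is contained in $K(I_Z)$, and
Theorem \ref{thm:main} (2) gives $y\ge n$ on $K(I_Z)$. In the same way,
$K(I_Z)$ contains the ray $\{x=m,\ y>n\}$ and satisfies $x\ge m$. Taking the
convex hull of the two rays, we get
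$$
K(I_Z)=\{(x,y)\mid x\ge m,\ y\ge n\}\setminus\{(m,n)\}.
$$
Thus the semi-stable locus is determined without listing the other walls for $v$.

\end{document}
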